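\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[unit spheres of small area]{A unit sphere of area less than $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a three dimensional normed space whose unit sphere has Hausdorff area less than $4\pi$. This disproves the conjectured answer to a problem of Busemann and Petty. We also settle the local form of the problem in every dimension: among all norms on $\mathbb R^n$, $n\geq 2$, the Euclidean norm locally minimizes the area of the unit sphere if and only if $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the least area that the unit sphere of a normed space can have when it is measured in its own norm. Throughout, $K\subset\mathbb R^n$ is a convex body symmetric about the origin, $B$ is the Euclidean unit ball, and $\omega_k$ is the volume of the Euclidean unit $k$-ball. By the \emph{area of the unit sphere} we mean the $(n-1)$-dimensional Hausdorff measure (the Busemann area) of $\partial K$ for the norm with unit ball $K$. It is given by
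\begin{equation}\label{def}
A(K)=\omega_{n-1}\int_{\partial K}\frac{dS}{|K\cap\nu^\perp|},
\end{equation}
where the area element $dS$, the unit normal $\nu$ and the $(n-1)$-volume $|\cdot|$ are Euclidean. The number $A(K)$ is unchanged by invertible linear maps, and it equals $n\omega_n$ for ellipsoids.

In the plane Go\l\k{a}b \cite{Go} showed that $6\leq A(K)\leq 8$. Busemann and Petty \cite{BP} proved the sharp upper bound $2n\omega_{n-1}$ in all dimensions and posed the problem of finding the minimum. For $n=3$ the conjectured minimum has been the Euclidean value $4\pi$, which is also the value for the rhombic dodecahedron (see \cite[Chapter 7]{Th} and \cite{AT} for accounts of the problem). We show that this is not the minimum.

\begin{theorem}\label{example}
Let $P\subset\mathbb R^3$ be the icosidodecahedron, that is, the convex hull of the midpoints of the edges of a regular icosahedron centered at the origin. Then
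$$A(P)=\Big(5-\frac{7\sqrt5}{15}\Big)\pi=3.9565\ldots\times\pi<4\pi .$$
\end{theorem}

The example comes from an instability of the round sphere, and this instability disappears above dimension three.

\begin{theorem}\label{local}
For each $n\geq 4$ there is a $\delta_n>0$ such that every symmetric convex body with $B\subset K\subset(1+\delta_n)B$ satisfies
$$A(K)\geq n\omega_n,$$
with equality only if $K$ is an ellipsoid. For $n=2$ and $n=3$ there are symmetric convex bodies, arbitrarily $C^\infty$ close to $B$, with $A(K)<n\omega_n$.
\end{theorem}

No smoothness is assumed in the first statement, so it covers a full Banach--Mazur neighborhood of Euclidean space, polytopes included. This is where the work lies. The second variation at $B$ is easy to compute, but for a general $K$ near $B$ the section volume in \eqref{def} need not be a differentiable function of $\nu$, and the normals of $K$ can concentrate at its singular points.

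To our knowledge the best lower bound for $n=3$ is $36/\pi$. It follows from a theorem of \'Alvarez Paiva, Ivanov and Thompson on the Holmes--Thompson area (see \cite{AT}), and we do not use it. The work closest in method to Theorem \ref{local} is that of Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ} on intersection bodies near the ball, and the solution of the fifth and eighth Busemann--Petty problems near the ball by Alfonseca, Nazarov, Ryabogin and Yaskin \cite{ANRY}. The use of the smoothing of the spherical Radon transform, of isotropic position to control the harmonics of degree two, and of maximal functions to handle nonsmooth bodies follows those papers.

Our results do not determine the global minimum, and we leave two questions unanswered.

\begin{question}
What is the minimum of $A$ for $n=3$? Is it attained by a body with icosahedral symmetry?
\end{question}

\begin{question}
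Is $A(K)\geq 2\pi^2$ for every symmetric convex body $K\subset\mathbb R^4$?
\end{question}

There is a reason to single out icosahedral symmetry. We will see that for $n=3$ the second variation is negative on spherical harmonics of degree six and on those of no other degree. Six is also the lowest degree of a nonconstant harmonic invariant under the icosahedral group.

\section{Proofs}

We start with the example, which is independent of the rest.

\begin{proof}[Proof of Theorem \ref{example}]
Let $\phi=(1+\sqrt5)/2$ and put $a=1/2$, $b=\phi/2$, $c=\phi^2/2$, so that $a+b=c$. When its edges have length one, the thirty vertices of $P$ are the cyclic permutations of
$$(\pm\phi,0,0)\qquad\text{and}\qquad(\pm a,\pm b,\pm c).$$
They lie on the sphere of radius $\phi$, and two of them span an edge exactly when they are at distance one. The faces are twelve regular pentagons and twenty equilateral triangles. The symmetry group is transitive on the faces of each kind, so by \eqref{def} we need only two central sections.

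The plane $\phi y-z=\phi^2$ supports $P$ along the pentagon with vertices
\begin{equation}\label{pentagon}
(0,\phi,0),\qquad(\pm a,b,-c),\qquad(\pm b,c,-a).
\end{equation}
The parallel central plane $\phi y=z$ contains the ten vertices $(\pm\phi,0,0)$, $\pm(\pm c,a,b)$ and $\pm(\pm a,b,c)$. Since $c=\phi\cos(\pi/5)$ and $a=\phi\cos(2\pi/5)$, they form a regular decagon of side $2\phi\sin(\pi/10)=1$. Its sides are edges of $P$, so it is the whole section. A regular $k$-gon of side one has area $\frac k4\cot\frac\pi k$. The ratio of the area of the face to that of the section is therefore
$$\frac{\tan(\pi/10)}{2\tan(\pi/5)}=\frac1{2\sqrt5}.$$

The triangular face with vertices $(a,b,c)$, $(b,c,a)$, $(c,a,b)$ is parallel to the plane $x+y+z=0$. This plane contains the six cyclic permutations of $\pm(a,b,-c)$, which form a regular hexagon of side $\phi$. One side joins $(a,b,-c)$ to $(-b,c,-a)$, and so lies in the face \eqref{pentagon}. By symmetry all six sides lie in $\partial P$, and the hexagon is the whole section. Here the ratio of areas is $1/(6\phi^2)$. Since $\omega_2=\pi$ and $\phi^{-2}=(3-\sqrt5)/2$,
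$$\frac{A(P)}{\pi}=\frac{12}{2\sqrt5}+\frac{20}{6\phi^2}=5-\frac{7\sqrt5}{15}.$$
This is less than $4$ because $(7\sqrt5)^2=245>15^2$.
\end{proof}

For the rest of the paper put $d=n-1$. Integrals with no indicated domain, and the norms $\|\cdot\|_p$, refer to the rotation invariant probability measure $\sigma$ on $S^d$. We write $\nabla$ for derivatives on $S^d$ and $D$ for derivatives in $\mathbb R^n$. The letter $C$ denotes constants that depend only on $n$.

Let $Rf(u)$ be the mean of $f$ over $S^d\cap u^\perp$. This is the spherical Radon transform. It preserves integrals and does not increase supremum norms. It does not increase Lipschitz constants either, since two points at distance $\theta$ are related by a rotation that moves no point by more than $\theta$. On spherical harmonics of even degree $\ell$, the operators $-\Delta$ and $R$ act as multiplication by
\begin{equation}\label{multipliers}
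\lambda_\ell=\ell(\ell+d-1)\qquad\text{and}\qquad
c_\ell=(-1)^{\ell/2}\,\frac{1\cdot3\cdots(\ell-1)}{d(d+2)\cdots(d+\ell-2)}
\end{equation}
respectively (see \cite[Chapter 3]{Gr}).

Let $\rho$ be the radial function of $K$, which is even and Lipschitz. We always scale $K$ so that $\int\rho^d=1$, and we set
$$f=\rho^d-1,\qquad g=Rf,\qquad X=\frac{\nabla\rho}{\rho}=\frac{\nabla f}{d(1+f)}.$$
Both $f$ and $g$ have mean zero. We write $f=f_2+f_4+\cdots$ for the expansion in spherical harmonics, and note that
\begin{equation}\label{poincare}
\|g\|_2\leq\|f\|_2\leq\|\nabla f\|_2,\qquad\|\nabla g\|_2\leq\|\nabla f\|_2 .
\end{equation}
Polar coordinates give $|K\cap u^\perp|=\omega_d(1+g(u))$. Define
$$H(x)=\frac{\omega_d\,|x|}{|K\cap x^\perp|}=\frac{|x|}{1+g(x/|x|)}.$$
Busemann's theorem \cite{Bu} states that for every symmetric convex body $K$ this function is a norm on $\mathbb R^n$. In particular it is convex, and so the quantity
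$$\beta(u)=H(u-X(u))-H(u)+\langle DH(u),X(u)\rangle,$$
which is defined for almost every $u\in S^d$, is nonnegative. The difference between $A(K)$ and its Euclidean value has the following exact expression.

\begin{proposition}\label{formula}
For every symmetric convex body $K$, scaled as above,
$$\frac{A(K)}{n\omega_n}-1=\int\left(\frac{g(g-f)}{1+g}+\frac{\langle\nabla f,\nabla g\rangle}{d(1+g)^2}+(1+f)\beta\right).$$
\end{proposition}

\begin{proof}
In the Lipschitz parametrization $u\mapsto\rho(u)u$ of $\partial K$ we have $\nu\,dS=n\omega_n\,\rho^d\,(u-X)\,d\sigma$. As $H$ is homogeneous of degree one, \eqref{def} becomes
$$\frac{A(K)}{n\omega_n}=\int(1+f)H(u-X)=\int(1+f)\big(H-\langle DH,X\rangle+\beta\big).$$
The vector $X$ is tangent to the sphere, where $H=1/(1+g)$. Hence
$$-(1+f)\langle DH,X\rangle=\frac{\langle\nabla f,\nabla g\rangle}{d(1+g)^2},
\qquad (1+f)H=1+(f-g)+\frac{g(g-f)}{1+g}.$$
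Finally, $\int(f-g)=0$.
\end{proof}

If $H$ is $C^2$ close to the Euclidean norm and $X$ is small, then $\beta$ is about $|X|^2/2$. So the quadratic part of the formula is
\begin{equation}\label{Q}
Q(f)=\int\left(g(g-f)+\frac{\langle\nabla f,\nabla g\rangle}{d}+\frac{|\nabla f|^2}{2d^2}\right)=\frac1{d^2}\sum_\ell q_\ell\|f_\ell\|_2^2,
\end{equation}
where
$$q_\ell=\frac{\lambda_\ell}2+d\,c_\ell(\lambda_\ell-d)+d^2c_\ell^2 .$$
Since $\lambda_2=2d+2$ and $c_2=-1/d$ we have $q_2=0$, as linear invariance requires. If $4$ divides $\ell$ then $c_\ell>0$, and so $q_\ell\geq\lambda_\ell/2$. For the remaining degrees $\ell=6,10,\dots$ we have
$$q_\ell\geq\Big(\frac12-d|c_\ell|\Big)\lambda_\ell,\qquad d|c_\ell|\leq d|c_6|=\frac{15}{(d+2)(d+4)}.$$
The last number is at most $3/7$ when $d\geq3$. Thus
\begin{equation}\label{positive}
q_\ell\geq\frac{\lambda_\ell}{14}\qquad\text{for $n\geq4$ and all even $\ell\geq4$.}
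\end{equation}
For $n=3$ we have $d|c_{10}|=63/128<1/2$, so that $q_\ell>0$ for $\ell=4$ and for all even $\ell\geq 8$. However $\lambda_6=42$ and $c_6=-5/16$, which gives $q_6=-231/64$. For $n=2$ we find $q_6=-16$.

The next lemma shows that for $n\geq4$ the approximation $\beta\approx|X|^2/2$ holds as a lower bound in the mean, with no regularity beyond convexity.

\begin{lemma}\label{remainder}
Let $n\geq4$ and $\tau>0$. There is an $\epsilon=\epsilon(n,\tau)>0$ such that, if $K$ is a symmetric convex body with $\|f\|_\infty+\|\nabla f\|_\infty\leq\epsilon$, then
$$\int(1+f)\beta\geq\Big(\frac1{2d^2}-\tau\Big)\|\nabla f\|_2^2 .$$
\end{lemma}

\begin{proof}
We may assume $\epsilon\leq1/4$. Then $|g|$, $|\nabla g|$ and $|X|$ are all at most $\epsilon$.

We first bound the second derivatives of $E(x)=H(x)-|x|$. Since $d\geq3$, \eqref{multipliers} gives $|c_\ell|\leq1/(\ell+1)$, and hence $\lambda_\ell c_\ell^2\leq d$. It follows that $\|\Delta g\|_2^2\leq d\,\|\nabla f\|_2^2$. So $g$ lies in the Sobolev space $W^{2,2}(S^d)$, with norm at most $C\|\nabla f\|_2$. The restriction of $E$ to the sphere is $e=-g/(1+g)$, and
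$$\nabla^2e=-\frac{\nabla^2g}{(1+g)^2}+\frac{2\,\nabla g\otimes\nabla g}{(1+g)^3}.$$
Since $|\nabla g|\leq 1$, the same bound holds for $e$. Therefore $E\in W^{2,2}_{loc}(\mathbb R^n\setminus\{0\})$, and by homogeneity
$$|D^2E(x)|=\frac{w(x/|x|)}{|x|}\qquad\text{with}\qquad\|w\|_2\leq C\|\nabla f\|_2 .$$

For $u\in S^d$ let $m(u)$ be the supremum, over $0<r\leq1/2$, of the mean of $|D^2E|$ on the Euclidean ball $B(u,r)$. Each point of this ball has the form $tv$ with $|t-1|\leq r$, $v\in S^d$ and $|v-u|\leq2r$. So $m$ is at most $C$ times the Hardy--Littlewood maximal function of $w$ on $S^d$. The maximal operator is bounded on $L^2$, and we conclude that for every $\eta>0$
\begin{equation}\label{bad}
\sigma\{m>\eta\}\leq C\eta^{-2}\|\nabla f\|_2^2 .
\end{equation}

Next we estimate $\beta(u)$ at a point where $m(u)\leq\eta$, where $f$ and $H$ are differentiable, and where $X=X(u)\neq0$. Put $r=2|X|\leq1/2$. Along almost every ray from $u$, the derivative of $E$ is locally absolutely continuous in $B(u,r)\setminus\{u\}$. It is also continuous at $u$, because $H$ is convex and differentiable there. Hence for almost every $y\in B$
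$$\big|E(u+ry)-E(u)-r\langle DE(u),y\rangle\big|\leq r^2\int_0^1(1-t)\,|D^2E(u+try)|\,dt .$$
By Tonelli's theorem, the mean of the right side over $y\in B$ is at most $\eta r^2/2$. Now consider the functions
$$\Phi(y)=\frac{H(u+ry)-H(u)-r\langle DH(u),y\rangle}{r^2},\qquad
\Phi_0(y)=\frac{|y|^2-\langle u,y\rangle^2}2$$
on $B$. Since $|u+ry|=1+r\langle u,y\rangle+r^2\Phi_0(y)+O(r^3)$, the mean of $|\Phi-\Phi_0|$ on $B$ is at most $\eta/2+C\epsilon$.

The function $\Phi$ is convex, and a sequence of convex functions that converges to $\Phi_0$ in $L^1(B)$ converges uniformly on $\frac12B$. So, given $0<\kappa<1/8$, there is an $\eta=\eta(n,\kappa)>0$ such that every convex function whose mean distance from $\Phi_0$ on $B$ is at most $\eta$ is within $\kappa$ of $\Phi_0$ on $\frac12B$. By rotation invariance $\eta$ does not depend on $u$. Fix this $\eta$ and take $\epsilon$ so small that $C\epsilon\leq\eta/2$. The vector $y=-X/r$ has length $1/2$ and is orthogonal to $u$, so $\Phi_0(y)=1/8$ and
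\begin{equation}\label{good}
\beta(u)=r^2\,\Phi(-X/r)\geq\Big(\frac12-4\kappa\Big)|X|^2 .
\end{equation}
This is also true where $X=0$, so it holds almost everywhere on $\{m\leq\eta\}$.

On $\{m>\eta\}$ we use only $\beta\geq0$ and $|X|\leq\epsilon$. From \eqref{bad} and \eqref{good},
\begin{align*}
\int(1+f)\beta&\geq(1-\epsilon)\Big(\frac12-4\kappa\Big)\Big(\|X\|_2^2-\epsilon^2\sigma\{m>\eta\}\Big)\\
&\geq(1-\epsilon)\Big(\frac12-4\kappa\Big)\Big(\frac1{d^2(1+\epsilon)^2}-\frac{C\epsilon^2}{\eta^2}\Big)\|\nabla f\|_2^2 .
\end{align*}
The lemma follows by choosing first $\kappa$ and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $n\geq4$ and $B\subset K\subset(1+\delta)B$. The eigenvalues of the matrix $M=\int_Kxx^T\,dx$ differ by a factor of at most $(1+\delta)^{n+2}$. Replace $K$ by $M^{-1/2}K$ and rescale so that $\int\rho^d=1$. This does not change $A(K)$. The new body is isotropic, that is, $\int_Kxx^T\,dx$ is a multiple of the identity. The minimum $\rho_-$ and maximum $\rho_+$ of its radial function satisfy
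$$\rho_-\leq1\leq\rho_+\leq(1+\delta)^{(n+4)/2}\rho_- .$$
Wherever $\rho$ is differentiable, the supporting hyperplane at $\rho(u)u$ lies at distance $\rho/\sqrt{1+|X|^2}$ from the origin. This distance is at least $\rho_-$, so $|X|^2\leq(\rho_+/\rho_-)^2-1$. Thus for any $\epsilon>0$ we have $\|f\|_\infty+\|\nabla f\|_\infty\leq\epsilon$ once $\delta$ is small enough.

By isotropy, every homogeneous harmonic quadratic polynomial has integral zero over $K$. In polar coordinates this gives $\int\rho^{n+2}f_2=0$. Since $\rho^{n+2}=1+\frac{n+2}{d}f+O(f^2)$, we obtain $\|f_2\|_2^2\leq C\int f^2|f_2|$, and hence
$$\|f_2\|_2\leq C\epsilon\|f\|_2\leq C\epsilon\|\nabla f\|_2 .$$
Together with \eqref{Q} and \eqref{positive} this yields
$$Q(f)\geq\frac{\|\nabla f\|_2^2-\lambda_2\|f_2\|_2^2}{14d^2}\geq\frac{1-C\epsilon^2}{14d^2}\,\|\nabla f\|_2^2 .$$
By \eqref{poincare}, replacing $1+g$ by $1$ in the first two terms of Proposition \ref{formula} changes their integral by at most $C\epsilon\|\nabla f\|_2^2$. For the third term we use Lemma \ref{remainder} with $\tau=1/(100d^2)$. If $\epsilon$ is small enough, in terms of $n$ only, we get
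$$\frac{A(K)}{n\omega_n}-1\geq Q(f)-(\tau+C\epsilon)\|\nabla f\|_2^2\geq\frac{\|\nabla f\|_2^2}{20d^2}.$$
So $A(K)\geq n\omega_n$. Equality forces $f=0$, which means that the original body was an ellipsoid.

Finally let $n=2$ or $3$. Take a spherical harmonic $Y$ of degree six with $\|Y\|_2=1$, and define $K_t$ by $\rho^d=1+tY$. These bodies are symmetric and converge smoothly to $B$ as $t\to0$, so they are convex for small $t$. Near the sphere $H$ differs from $|x|$ by $O(t)$ in $C^3$, so $\beta=|X|^2/2+O(t^3)$ uniformly. Proposition \ref{formula} now gives
$$\frac{A(K_t)}{n\omega_n}=1+\frac{q_6}{d^2}\,t^2+O(t^3).$$
We saw that $q_6<0$ in both dimensions, so $A(K_t)<n\omega_n$ for all small $t\neq0$.
\end{proof}

\begin{thebibliography}{ANRY}

\bibitem[ANRY]{ANRY} M.~A. Alfonseca, F.~Nazarov, D.~Ryabogin and V.~Yaskin, \emph{A solution to the fifth and the eighth Busemann--Petty problems in a small neighborhood of the Euclidean ball}, Adv. Math. \textbf{390} (2021), 107920.

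\bibitem[AT]{AT} J.~C. \'Alvarez Paiva and A.~C. Thompson, \emph{Volumes on normed and Finsler spaces}, in: A Sampler of Riemann--Finsler Geometry, MSRI Publ. \textbf{50}, Cambridge Univ. Press, 2004, 1--48.

\bibitem[Bu]{Bu} H.~Busemann, \emph{A theorem on convex bodies of the Brunn--Minkowski type}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 27--31.

\bibitem[BP]{BP} H.~Busemann and C.~M. Petty, \emph{Problems on convex bodies}, Math. Scand. \textbf{4} (1956), 88--94.

\bibitem[FNRZ]{FNRZ} A.~Fish, F.~Nazarov, D.~Ryabogin and A.~Zvavitch, \emph{The unit ball is an attractor of the intersection body operator}, Adv. Math. \textbf{226} (2011), 2629--2642.

\bibitem[Go]{Go} S.~Go\l\k{a}b, \emph{Quelques probl\`emes m\'etriques de la g\'eom\'etrie de Minkowski}, Trav. Acad. Mines Cracovie \textbf{6} (1932), 1--79.

\bibitem[Gr]{Gr} H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge Univ. Press, 1996.

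\bibitem[Th]{Th} A.~C. Thompson, \emph{Minkowski Geometry}, Cambridge Univ. Press, 1996.

\end{thebibliography}

\end{document}
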